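\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbD}{{\mathbb{D}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\fre}{{\mathfrak{e}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[Saturation without Potential Theory]{Sets Saturating the Szeg\H{o} and Schiefermayr Bounds:\\ Proofs without Potential Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Chebyshev polynomials, lemniscates, Szeg\H{o} lower bound, Schiefermayr lower bound}
\subjclass[2020]{41A50, 30C10, 30E10}

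\begin{abstract}
We give a short proof of the theorem of Christiansen, Simon and Zinchenko that Szeg\H{o}'s lower bound on Chebyshev norms is attained exactly when the outer boundary of the set is a lemniscate. The tools are a geometric series and the maximum modulus and open mapping theorems. The same plan proves Totik's theorem on equality in Schiefermayr's bound.
\end{abstract}

\maketitle

\section{Introduction} \label{s1}

Throughout, $\fre$ is an infinite compact subset of $\bbC$ and $\norm{\cdot}_\fre$ is the supremum norm on $\fre$. For $n\ge1$, the Chebyshev polynomial, $T_n$, is the monic polynomial of degree $n$ with the least norm, and $t_n=\norm{T_n}_\fre>0$. Since $t_{n+m}\le t_nt_m$, we may set
\begin{equation}\label{1.1}
  C(\fre)=\lim_{m\to\infty}t_m^{1/m}=\inf_{m\ge1}t_m^{1/m}
\end{equation}
This is one of the classical equivalent definitions of the logarithmic capacity (Fekete \cite{Fek}, Szeg\H{o} \cite{Sze}; see \cite[Corollary 5.5.5]{Ran}), and it is the only one we need. It includes Szeg\H{o}'s bound
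\begin{equation}\label{1.2}
  t_n\ge C(\fre)^n
\end{equation}
For $\fre\subset\bbR$, there is also Schiefermayr's bound \cite{Sch}
\begin{equation}\label{1.3}
  t_n\ge 2C(\fre)^n
\end{equation}
which we rederive in Section \ref{s2}.

Let $\Omega$ be the unbounded component of $\bbC\setminus\fre$, so that $\partial\Omega$ is the outer boundary of $\fre$, and let $\bbD$ be the open unit disk. The purpose of this note is to simplify the proofs of the two main theorems of \cite{CSZ3}, which settle when these bounds are attained.

\begin{theorem}[Totik \cite{Tot}] \label{T1.1}
For $\fre\subset\bbR$ and $n\ge1$, equality holds in \eqref{1.3} if and only if some polynomial, $P$, of degree $n$ obeys
\begin{equation}\label{1.4}
  \fre=P^{-1}([-2,2])
\end{equation}
\end{theorem}

\begin{theorem}[Christiansen--Simon--Zinchenko \cite{CSZ3}] \label{T1.2}
For $\fre\subset\bbC$ and $n\ge1$, equality holds in \eqref{1.2} if and only if some polynomial, $P$, of degree $n$ obeys
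\begin{equation}\label{1.5}
  \partial\Omega=P^{-1}(\partial\bbD)
\end{equation}
\end{theorem}

\begin{remarks}
1. All inverse images are taken in $\bbC$. No regularity of $\fre$ is assumed.

2. In both cases, the proof shows that the monic multiple of $P$ has norm $t_n$, and so is $T_n$.

3. Replacing $\fre$ by $\lambda\fre$, $\lambda>0$, multiplies $t_n$ by $\lambda^n$ and $C(\fre)$ by $\lambda$, and preserves the form of \eqref{1.4} and \eqref{1.5}. Equality in either bound forces $C(\fre)>0$. So in the ``only if'' halves we may take $C(\fre)=1$.
\end{remarks}

The proofs in \cite{CSZ3} enclose $\fre$ in a polynomial inverse image, find the Green's function and the equilibrium measure of that larger set, and appeal to the uniqueness of the energy minimizer. Later criteria for equality, due to Alpan--Zinchenko \cite{AZ} for $L^p$ norms and to Novello--Schiefermayr--Zinchenko \cite[Theorem 13]{NSZ} for weighted norms, also go through the equilibrium measure. The quickest route of this kind that we know is to apply the strong maximum principle at $\infty$ to the Bernstein--Walsh inequality \cite[Theorem 5.5.7]{Ran}. It presupposes the Green's function of an arbitrary, possibly irregular, compact set of positive capacity, and with it the theory needed to construct that function.

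We use no measures, Green's functions or subharmonic functions. Instead, we show that if a bound were attained in degree $n$ on any other set, \emph{the same bound would fail in a higher degree}. For Theorem \ref{T1.2}, the whole argument is to test \eqref{1.2} on
\begin{equation}\label{1.6}
  \bigl(T_n(z)^k-T_n(a)^k\bigr)^d\,r(z)
\end{equation}
where $r$ is a rational function with $r(\infty)=1$ and $\norm{r}_\fre<1$ whose only pole is at $a\in\Omega$ and has order $d$. In particular, the ``only if'' halves use nothing about capacity except the inequalities whose equality cases are in question.

Several ingredients are borrowed. The construction of $r$ is Runge's method of moving poles \cite{Run}. Lowering the norm of a polynomial by multiplying it by a rational function that cancels zeros in $\Omega$ is an idea of Widom \cite{Wid} (see also \cite[Section 1.3]{ST}), who used it to bound the number of such zeros. Powers of $T_n$, and compositions of $T_n$ with the classical Chebyshev polynomials, appear in \cite[Theorems 1.3 and 1.4]{CSZ3}, where they carry equality from degree $n$ to degree $nk$. The ``if'' halves follow Faber's argument for lemniscates \cite{Fab}. What we have not seen elsewhere is the use of the test polynomials \eqref{1.6} and \eqref{2.3} to identify the set.

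Section \ref{s2} treats Theorem \ref{T1.1} and Section \ref{s3} treats Theorem \ref{T1.2}. The two sections share only Proposition \ref{P2.1}.

\section{The Real Case} \label{s2}

We begin with the estimate behind the ``if'' half of both theorems.

\begin{proposition} \label{P2.1}
Let $F$ be $\partial\bbD$ or $[-2,2]$, and let $P(z)=cz^n+\dots$ have degree $n\ge1$. If $P^{-1}(F)\subset\fre$, then
\begin{equation}\label{2.1}
  |c|^{-1}\le C(\fre)^n
\end{equation}
\end{proposition}

\begin{proof}
Let $V$ be the unbounded component of $\bbC\setminus F$. If $F=\partial\bbD$, let $\Phi(w)=w$. If $F=[-2,2]$, let $\Phi$ be the inverse of the conformal map $u\mapsto u+u^{-1}$ from $\{|u|>1\}$ onto $V$. Either way, $\Phi$ is analytic on $V$ with $|\Phi|>1$, and $\Phi(w)/w\to1$ at $\infty$.

The function $T_{nk}/(\Phi\circ P)^k$ is analytic on $U=P^{-1}(V)\cup\{\infty\}$ and equals $c^{-k}$ at $\infty$. Its modulus is at most $|T_{nk}|$, and $\partial U\subset P^{-1}(F)\subset\fre$. By the maximum modulus theorem, $|c|^{-k}\le t_{nk}$. Take $k$th roots and use \eqref{1.1}.
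\end{proof}

For the rest of this section, $\fre\subset\bbR$. We may take $T_n$ to be real, since discarding the imaginary parts of its coefficients cannot increase its norm. Let $S_k$ be the real monic polynomial of degree $k$ with
\begin{equation}\label{2.2}
  S_k(2\cos\varphi)=2\cos k\varphi
\end{equation}
With $s=t_n/2$, the monic polynomial $s^kS_k(T_n/s)$ has norm at most $2s^k$. Thus $C(\fre)^{nk}\le 2s^k$ by \eqref{1.2}, and taking $k$th roots and $k\to\infty$ proves \eqref{1.3}.

\begin{lemma} \label{L2.2}
Let $\fre\subset\bbR$ have $C(\fre)=1$. If $Q$ is a real monic polynomial with $\norm{Q}_\fre\le2$, then every zero of $Q$ lies in $\fre$.
\end{lemma}

\begin{proof}
Suppose $Q(a)=0$ with $a\in\bbC\setminus\fre$. Then $q(x)=(x-a)(x-\bar a)$ divides $Q^2$ and is strictly positive on $\fre$. With $\varepsilon=\min_\fre q$, we have $0\le 1-\varepsilon/q\le\theta$ on $\fre$ for some $\theta<1$. Hence
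\begin{equation}\label{2.3}
  Q^2\Bigl(1-\frac{\varepsilon}{q}\Bigr)-2\theta
\end{equation}
is a monic polynomial of degree $2\deg Q$ whose values on $\fre$ lie in $[-2\theta,2\theta]$. This contradicts \eqref{1.3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.1}]
Suppose $C(\fre)=1$ and $t_n=2$, and let $P=T_n$. Then $\fre\subset P^{-1}([-2,2])$, so Lemma \ref{L2.2} applies to each $S_k\circ P$. Thus $P^{-1}(Z)\subset\fre$, where $Z$ is the set of all zeros of all the $S_k$. By \eqref{2.2}, $Z$ is dense in $[-2,2]$. As $P$ is an open map, $P^{-1}(Z)$ is dense in $P^{-1}([-2,2])$. Since $\fre$ is closed, \eqref{1.4} follows.

Conversely, if \eqref{1.4} holds with $P(z)=cz^n+\dots$, then \eqref{2.1} gives $t_n\le\norm{P/c}_\fre=2|c|^{-1}\le 2C(\fre)^n$, so \eqref{1.3} is an equality.
\end{proof}

\section{The Complex Case} \label{s3}

Now $\fre\subset\bbC$ is arbitrary. The compact set $\bbC\setminus\Omega$ contains $\fre$ and has boundary $\partial\Omega\subset\fre$. So, by the maximum modulus theorem, every polynomial, $P$, obeys
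\begin{equation}\label{3.1}
  \norm{P}_{\bbC\setminus\Omega}=\norm{P}_\fre=\norm{P}_{\partial\Omega}
\end{equation}

The factor $1-\varepsilon/q$ of \eqref{2.3} is replaced by the function in the next lemma. This is a special case of Runge's theorem, and we include its proof.

\begin{lemma} \label{L3.1}
For each $a\in\Omega$, there is a function
\begin{equation}\label{3.2}
  r(z)=1+\frac{c_1}{z-a}+\dots+\frac{c_d}{(z-a)^d}
\end{equation}
with $\norm{r}_\fre<1$.
\end{lemma}

\begin{proof}
Call $a\in\Omega$ \emph{good} if such an $r$ exists. If $|a|>2\max_{z\in\fre}|z|$, then $a$ is good: take $r(z)=1+a/(z-a)=z/(z-a)$.

Suppose $b$ is good and $|a-b|<\dist(a,\fre)$. Then
\begin{equation*}
  \frac{1}{z-b}=\sum_{j=0}^\infty\frac{(b-a)^j}{(z-a)^{j+1}}
\end{equation*}
uniformly on $\fre$. In the function that works for $b$, replace $1/(z-b)$ by a partial sum of this series. The result has the form \eqref{3.2}, and its norm is still less than $1$ if the partial sum is long enough. So $a$ is good.

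Finally, join a distant point to any given $a\in\Omega$ by a path in $\Omega$. The path has distance $\delta>0$ from $\fre$, and finitely many steps along it, each shorter than $\delta$, show that $a$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.2}]
Suppose $C(\fre)=t_n=1$, and let $P=T_n$. Fix $a\in\Omega$ and take $r$ and $d$ from Lemma \ref{L3.1}. For every $k\ge1$,
\begin{equation*}
  Q_k(z)=\bigl(P(z)^k-P(a)^k\bigr)^d\,r(z)
\end{equation*}
is a polynomial, because the first factor is divisible by $(z-a)^d$. It is monic of degree $nkd$, because $r(\infty)=1$. By \eqref{1.2},
\begin{equation}\label{3.3}
  1\le\norm{Q_k}_\fre\le\bigl(1+|P(a)|^k\bigr)^d\,\norm{r}_\fre
\end{equation}
Since $\norm{r}_\fre<1$, letting $k\to\infty$ rules out $|P(a)|<1$.

Thus $|P|\ge1$ on $\Omega$, and in fact $|P|>1$ there since $P(\Omega)$ is open. Off $\Omega$, we have $|P|\le1$ by \eqref{3.1}. Therefore
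\begin{equation}\label{3.4}
  \Omega=\{z\,|\,|P(z)|>1\}
\end{equation}
As $P$ is continuous and open, the boundary of this set is $P^{-1}(\partial\bbD)$, which is \eqref{1.5}.

Conversely, suppose \eqref{1.5} holds with $P(z)=cz^n+\dots$. Then $P^{-1}(\partial\bbD)\subset\fre$, and $\norm{P}_\fre=1$ by \eqref{3.1}. By \eqref{2.1}, $t_n\le\norm{P/c}_\fre=|c|^{-1}\le C(\fre)^n$, so \eqref{1.2} is an equality.
\end{proof}

The proof also yields the other forms of the theorem found in \cite[Corollary 3.5 and Theorem 3.7]{CSZ3}.

\begin{corollary} \label{C3.2}
Equality holds in \eqref{1.2} if and only if some polynomial, $P$, of degree $n$ obeys
\begin{equation}\label{3.5}
  P^{-1}(\partial\bbD)\subset\fre\subset P^{-1}(\overline{\bbD})
\end{equation}
When $\bbC\setminus\fre$ is connected, \eqref{3.5} may be replaced by $\fre=P^{-1}(\overline{\bbD})$.
\end{corollary}

\begin{proof}
Given equality, \eqref{1.5} and \eqref{3.4} imply \eqref{3.5}. If also $\Omega=\bbC\setminus\fre$, then \eqref{3.4} says that $\fre=P^{-1}(\overline{\bbD})$. Conversely, the last paragraph of the preceding proof needs only the two inclusions in \eqref{3.5}.
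\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ} G.~Alpan and M.~Zinchenko, \emph{On the Widom factors for $L_p$ extremal polynomials}, J. Approx. Theory \textbf{259} (2020), 105480.

\bibitem{CSZ3} J.~S.~Christiansen, B.~Simon, and M.~Zinchenko, \emph{Asymptotics of Chebyshev polynomials, III. Sets saturating Szeg\H{o}, Schiefermayr, and Totik--Widom bounds}, Oper. Theory Adv. Appl. \textbf{276} (2020), 231--246; arXiv:1712.03482.

\bibitem{Fab} G.~Faber, \emph{\"Uber Tschebyscheffsche Polynome}, J. Reine Angew. Math. \textbf{150} (1919), 79--106.

\bibitem{Fek} M.~Fekete, \emph{\"Uber die Verteilung der Wurzeln bei gewissen algebraischen Gleichungen mit ganzzahligen Koeffizienten}, Math. Z. \textbf{17} (1923), 228--249.

\bibitem{NSZ} G.~Novello, K.~Schiefermayr, and M.~Zinchenko, \emph{Weighted Chebyshev polynomials on compact subsets of the complex plane}, Oper. Theory Adv. Appl. \textbf{285} (2021), 357--370; arXiv:2508.08449.

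\bibitem{Ran} T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, Cambridge, 1995.

\bibitem{Run} C.~Runge, \emph{Zur Theorie der eindeutigen analytischen Functionen}, Acta Math. \textbf{6} (1885), 229--244.

\bibitem{Sch} K.~Schiefermayr, \emph{A lower bound for the minimum deviation of the Chebyshev polynomial on a compact real set}, East J. Approx. \textbf{14} (2008), 223--233; arXiv:1306.6181.

\bibitem{ST} H.~Stahl and V.~Totik, \emph{General Orthogonal Polynomials}, Cambridge University Press, Cambridge, 1992.

\bibitem{Sze} G.~Szeg\H{o}, \emph{Bemerkungen zu einer Arbeit von Herrn M.~Fekete}, Math. Z. \textbf{21} (1924), 203--208.

\bibitem{Tot} V.~Totik, \emph{The norm of minimal polynomials on several intervals}, J. Approx. Theory \textbf{163} (2011), 738--746.

\bibitem{Wid} H.~Widom, \emph{Polynomials associated with measures in the complex plane}, J. Math. Mech. \textbf{16} (1967), 997--1013.

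\end{thebibliography}

\end{document}
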